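\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\bR{\mathbb{R}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bC{\mathbb{C}}
\newcommand\bH{\mathbb{H}}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rot{rot}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Sharp flexibility theorems for group actions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Koberda and Mj gave sufficient conditions for a group to be flexible, that is, to have uncountably many indiscrete embeddings in $\PSL_2(\bR)$ with disjoint trace spectra. We give a necessary and sufficient one. With exactly six exceptions, a finitely generated group that is not virtually abelian is flexible if and only if it has one embedding in which every element of infinite order has transcendental trace. We deduce a combination theorem whose condition is also necessary, and we list the flexible Fuchsian groups. We then allow arbitrary homeomorphisms of the circle. Exactly $37$ finitely generated non-elementary Fuchsian groups have only finitely many semi-conjugacy classes of faithful actions. All the others have continuum many, including all but $32$ of the triangle groups.
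\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns groups with uncountably many essentially different faithful actions on the circle. Kim, Koberda and Mj \cite{KKM} built such actions for limit groups and for most Fuchsian groups, using a combination theorem for indiscrete subgroups of $\PSL_2(\bR)$. Our purpose is to find the exact range of this phenomenon. We do so for projective actions of finitely generated groups, and for all faithful actions of Fuchsian groups.

\subsection{Some basic notions}
Let $L$ be a finitely generated group. A \emph{circle action} of $L$ is a homomorphism to $\Homeo_+(S^1)$. It is \emph{projective} if its image lies in $\PSL_2(\bR)$, and \emph{liftable} if it lifts to an action on $\bR$. Two actions are \emph{equivalent} if they become semi-conjugate after one is precomposed with an automorphism of $L$. As in \cite{KKM}, we write $M(L)$ for the set of equivalence classes, and $X_{\mathrm{proj}}(L)$ for the set of faithful projective actions whose images contain no nontrivial parabolic element.

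The group $L$ is \emph{flexible} if $X_{\mathrm{proj}}(L)$ contains uncountably many indiscrete representations $\rho$ for which the sets
\[\{\tr^2\rho(w) : w\in L\text{ has infinite order}\}\]
are pairwise disjoint. It is \emph{liftable-flexible} if these representations can be chosen liftable.

\begin{defn}
A \emph{transcendental embedding} of a group is a faithful projective representation in which every element of infinite order has transcendental trace. It may be discrete.
\end{defn}

We denote a cocompact Fuchsian group by its signature $(g;m_1,\dots,m_k)$. A \emph{triangle group} is a cocompact group $\Delta(p,q,r)=(0;p,q,r)$. We call the following six groups \emph{sporadic}:
\begin{gather*}
(0;2,2,2,3),\quad (0;2,2,2,4),\quad (0;2,2,2,6),\\
(0;2,2,2,2,2),\quad (1;2),\quad (1;3).
\end{gather*}

\subsection{Transcendental Embeddings and Combination Theorems}
Our first result reduces flexibility to the existence of a single representation. Part (3) says when the image of $X_{\mathrm{proj}}(L)$ in $M(L)$ is uncountable, as asked in \cite[Question 1.2]{KKM}.

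\begin{thm}[Transcendence Criterion]\label{thm:crit}
Let $L$ be a finitely generated group which is not virtually abelian.
\begin{enumerate}
\item $L$ is flexible if and only if it has a transcendental embedding and is not sporadic.
\item $L$ is liftable-flexible if and only if it has a liftable transcendental embedding.
\item Suppose that $L$ is not sporadic and that some member of $X_{\mathrm{proj}}(L)$ has at least one transcendental trace. Then the image of $X_{\mathrm{proj}}(L)$ in $M(L)$ has the cardinality of the continuum. In all other cases it is countable.
\end{enumerate}
\end{thm}

\begin{thm}[Combination Theorem]\label{thm:comb}
Let $L$ be a finitely generated group which is neither virtually abelian nor sporadic. Assume one of the following.
\begin{enumerate}
\item[(i)] $L=A\ast_C B$, where $C$ is trivial or is maximal abelian in both $A$ and $B$.
\item[(ii)] $L=A\ast_\phi$, where $\phi\colon C\to C'$ is an isomorphism between nontrivial maximal abelian subgroups of $A$. If $C$ is infinite, no $g\in A$ satisfies $g^{-1}\phi(c)g=c^{-1}$ for all $c\in C$.
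\end{enumerate}
Then $L$ is flexible if and only if some projective representation of $L$ restricts to a transcendental embedding of each vertex group. It is liftable-flexible if and only if such a representation can be chosen liftable.
\end{thm}

The last assumption in (ii) is itself necessary for flexibility. The combination theorem of \cite[Theorem 1.4]{KKM} requires a nontrivial edge group to be malnormal, and the vertex groups to lie in a common flexible group. Theorem~\ref{thm:comb} needs neither hypothesis. That theorem also passes to subgroups only when the index is finite, a restriction which we can remove.

\begin{cor}\label{cor:comb}
\begin{enumerate}
\item Let $H$ be a finitely generated subgroup of a flexible (or liftable-flexible) group. If $H$ is neither virtually abelian nor sporadic, then it is flexible (or liftable-flexible).
\item If $A$ and $B$ are nonabelian limit groups with maximal abelian subgroups $\langle c\rangle$ and $\langle c'\rangle$, then $A\ast_{c=c'}B$ is flexible.
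\end{enumerate}
\end{cor}

\subsection{Fuchsian Groups and Exotic Actions}
The main step towards Theorem~\ref{thm:crit} is the following.

\begin{thm}\label{thm:fuchs}
A finitely generated non-elementary Fuchsian group is flexible if and only if it is neither a triangle group nor sporadic.
\end{thm}

A triangle group has only finitely many projective actions up to conjugacy. It does not split, so it cannot be bent either. Nevertheless, almost every triangle group has a continuum of faithful actions by homeomorphisms.

Let $G_N\le\Homeo_+(S^1)$ be the connected $N$--fold cover of $\PSL_2(\bR)$. An action of a cocompact Fuchsian group is \emph{geometric} if it takes values in some $G_N$ and projects to a discrete faithful representation into $\PSL_2(\bR)$.

\begin{thm}[Classification Theorem]\label{thm:class}
A finitely generated non-elementary Fuchsian group has continuum many pairwise inequivalent faithful circle actions, unless it is one of the five sporadic groups other than $(1;3)$, or one of the following $32$ triangle groups:
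\[
\begin{array}{ll}
\Delta(2,3,r), & r=7,8,9,10,11^*,12,14,16^*,18,24,30;\\
\Delta(2,4,r), & r=5,6,7^*,8,10^*,12;\\
\Delta(2,5,r), & r=5,6,8^*;\\
\Delta(2,6,r), & r=6,8^*,12;\\
\Delta(3,3,r), & r=4,5^*,6;\\
\Delta(3,4,r),\ \Delta(4,4,r), & r=4,6;\\
\Delta(4,6,6)^*,\ \Delta(6,6,6). &
\end{array}
\]
Every faithful action of one of these $37$ groups is semi-conjugate to a geometric action. The eight starred groups have exactly four semi-conjugacy classes of faithful actions, and the other $29$ have exactly two.
\end{thm}

The flexibility is also local, with no condition on the signature.

\begin{thm}\label{thm:local}
Let $\rho$ be a faithful indiscrete projective representation of a cocompact Fuchsian group $L$. Then every neighborhood of $\rho$ in $\Hom(L,\Homeo_+(S^1))$ meets continuum many equivalence classes.
\end{thm}

\subsection{Notes and References}

\subsubsection{Relationship to the work of Kim, Koberda and Mj}
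We cite \cite{KKM} by the numbering of its arXiv version. Theorem 1.8(1) there states that every splittable Fuchsian group is flexible. The groups $(1;2)$ and $(1;3)$ are splittable, so they must be excepted. The difficulty is in the nonseparating case of \cite[Lemma 4.15]{KKM}, where two rotations that need to be conjugate turn in opposite directions. We do not use that lemma. In the other direction, Theorem~\ref{thm:fuchs} adds non-splittable groups such as $(0;2,2,2,5)$. Theorem~\ref{thm:class} shows that the finiteness for triangle groups discussed in \cite[Example 4.20]{KKM} does not extend to general actions by homeomorphisms.

\subsubsection{Transcendental traces}
The leading coefficient computation in Proposition~\ref{prop:bend} goes back to Shalen \cite{Sh}, and that proposition is a variant of the Pulling-Apart Lemmas of \cite{KKM}. Transcendental traces are used in a similar way by DeBlois--Kent \cite{DK} and Button \cite{Bu}. Real embeddings of cyclic amalgams of free groups appear in \cite{FKR}. The discreteness of representations of groups such as $(1;2)$ is classical \cite{PR}.

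\subsubsection{Rigid actions}
For surface groups, Mann \cite{Ma} proved that geometric actions are rigid, and Mann--Wolff \cite{MW} proved the converse. In particular, Theorem~\ref{thm:local} is essentially known for surface groups. Their deformations bend along simple closed curves, which a triangle orbifold does not have. We twist instead along self-crossing curves, by homeomorphisms of small support.

Calegari \cite{Ca} proved the rigidity of $\Delta(2,3,7)$. Matsuda \cite{Mat} characterized the $5$--fold lift of the modular group by rotation numbers, and Theorem~\ref{thm:corner} is a cocompact counterpart of his result. The idea of studying circle actions through approximating contact structures is Bowden's \cite{Bo2}.

\subsubsection{What is not proved}
We do not determine the topology of $M(L)$, which is the second half of \cite[Question 1.2]{KKM}. The actions that we construct for triangle groups and for $(1;3)$ are made faithful by blowing up an orbit. We do not claim that they are minimal, or that their rotation spectra are disjoint.

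\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects background and treats the sporadic groups. Sections~\ref{sec:trans} and~\ref{sec:fuchs} prove the projective results. Section~\ref{sec:twist} constructs nonlinear deformations, and Section~\ref{sec:triangle} completes the classification. The last two sections are independent of Sections~\ref{sec:trans} and~\ref{sec:fuchs}, except in the final proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Actions on the Circle}
We write $T$ for the unit translation of $\bR$, and $\rot^\sim$ for the translation number of a homeomorphism commuting with $T$. The following facts are in \cite[Theorem 2.12, Corollary 2.15, Lemmas 2.24 and 5.2]{KKM}.

\begin{thm}\label{thm:basic}
\begin{enumerate}
\item Rotation numbers, and the existence of a global fixed point, are semi-conjugacy invariants. Two actions are semi-conjugate if they lift to a common central extension with equal translation numbers. They are also semi-conjugate if they are joined by a path along which all rotation numbers are constant.
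\item If $\rho'$ is semi-conjugate to a minimal action $\rho$, then $h\rho'=\rho h$ for some continuous monotone degree one map $h$.
\item A finitely generated non-elementary subgroup of $\PSL_2(\bR)$ is discrete or dense. It is dense if and only if it contains an elliptic element of infinite order.
\item $L$ is flexible if and only if, for each countable $W\subset\bR$, there is an indiscrete faithful projective $\rho$ with $\tr^2\rho(w)\notin W$ for all $w$ of infinite order. The liftable version also holds.
\end{enumerate}
\end{thm}

We call an action $\rho$ \emph{deformable} if there is a path of actions $\rho_t$ with $\rho_0=\rho$ such that $\rho_t$ is not semi-conjugate to $\rho$ for any sufficiently small $t>0$.

\begin{lem}\label{lem:path}
Let $\rho$ be a deformable action of a finitely generated Fuchsian group $L$, and suppose that $\rho$ is faithful on finite subgroups. Then every neighborhood of $\rho$ meets continuum many equivalence classes, each of which contains a faithful action.
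\end{lem}

\begin{proof}
Fix a small $\epsilon>0$. By Theorem~\ref{thm:basic}(1), some continuous function $t\mapsto\rot\rho_t(w)$ is nonconstant on $[0,\epsilon]$. The set of all rotation numbers of an action is countable and is an equivalence invariant. So these $\rho_t$ meet continuum many classes.

Rotation numbers of torsion elements are constant along the path. Hence the stabilizer $S$ of a point under $\rho_t$ is torsion-free. It is a free group or a surface group, so it acts faithfully on $[0,1]$ preserving orientation. Blow up the orbit of the point, and let $L$ act on the inserted intervals by the action induced from $S$. The result is faithful and semi-conjugate to $\rho_t$.
\end{proof}

\begin{lem}\label{lem:near}
Let $\rho$ be minimal, and let $\rho_n\to\rho$ be actions semi-conjugate to $\rho$. After passing to a subsequence, there are continuous monotone degree one maps $h_n$ such that $h_n\rho_n=\rho h_n$ and $h_n\to\mathrm{Id}$ uniformly.
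\end{lem}

\begin{proof}
Take $h_n$ from Theorem~\ref{thm:basic}(2). By Helly's selection theorem, a subsequence converges pointwise to a monotone degree one map $h$. This map commutes with $\rho$ away from countably many points. The closure of the set of its values at continuity points is invariant, so by minimality $h$ has no jumps. The union of its open intervals of constancy is also invariant, and is therefore empty. Thus $h$ is a homeomorphism commuting with $\rho$, and the convergence is uniform. Replace $h_n$ by $h^{-1}h_n$.
\end{proof}

\subsection{Euler Numbers and the Sporadic Groups}
Let $L=(g;m_1,\dots,m_k)$ have standard generators $a_j,b_j,x_i$, and let $\rho$ be a circle action. Lifts of the generators satisfy $\prod[\tilde a_j,\tilde b_j]\prod\tilde x_i=T^n$ for some $n\in\bZ$. The \emph{Euler number}
\[e(\rho)=n-\sum_i\rot^\sim\tilde x_i\]
does not depend on the lifts. Like the orbifold Euler characteristic $\chi(L)$, it is multiplied by the index on passing to a finite index subgroup.

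\begin{lem}\label{lem:max}
We have $|e(\rho)|\le|\chi(L)|$. Equality holds if and only if $\rho$ is semi-conjugate to the standard action of $L$ on $\partial\bH^2$ or to its mirror image.
\end{lem}

\begin{proof}
For surface groups this is the Milnor--Wood inequality together with Matsumoto's theorem \cite{Mo}. Apply it to a normal surface subgroup $L_0$ of finite index. In the case of equality, $L$ and $L_0$ have the same minimal set. Collapsing its gaps gives an action of $L$ which extends a standard action of $L_0$. The latter has trivial centralizer in $\Homeo_+(S^1)$, so the extension is unique.
\end{proof}

\begin{prop}\label{prop:spor}
Every faithful action of a sporadic group other than $(1;3)$ satisfies $|e|=|\chi|$. Every faithful projective representation of a sporadic group is discrete.
\end{prop}

\begin{proof}
In a faithful action, $\rot x_i$ has denominator exactly $m_i$. For $(0;2,2,2,m)$ with $m\in\{3,4,6\}$, this gives $e\equiv\frac12\pm\frac1m \pmod 1$, while $|\chi|=\frac12-\frac1m$. For $(0;2,2,2,2,2)$ and $(1;2)$, we have $e\equiv\frac12$ and $|\chi|=\frac12$. In all these cases Lemma~\ref{lem:max} forces $|e|=|\chi|$. All rotation numbers are then rational, so a faithful projective representation is discrete by Theorem~\ref{thm:basic}(3).

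For $(1;3)=\langle a,b\mid [a,b]^3\rangle$ we have $|e|\in\{\frac13,\frac23\}$ and $|\chi|=\frac23$. It remains to exclude a faithful projective representation with $|e|=\frac13$. In that case the lifted commutator has translation number $\pm\frac13$. Lifting $a$ and $b$ to $\SL_2(\bR)$, we get $\tr[a,b]=1$.

Put $R=ab-ba$ and $r=abR$. The standard trace identities give
\[\tr R=0,\qquad \det R=2-\tr[a,b]=1,\qquad \tr r=\tr[a,b]-2=-1.\]
Since $\tr(aR)=\tr(bR)=0$, conjugation by $R$ inverts $a$ and $b$. So in $\PSL_2(\bR)$ we have $r^2=[a,b]$ and $r^3=1$. Hence $r=[a,b]^2$, and the involution $R$ lies in the image. But $(1;3)$ has no element of order two.
\end{proof}

\section{Transcendental Embeddings}\label{sec:trans}

Throughout this section we use that liftability is preserved along paths of representations. Indeed, the generators lift continuously, and each relator then lifts to an integer translation which varies continuously.

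\subsection{Galois Deformations}

\begin{lem}\label{lem:galois}
Let $\rho$ be a projective representation of a finitely generated group. Let $k\subset\bR$ be the field generated by its matrix entries, and let $s_0\in\bR^d$ be a transcendence basis of $k$ over $\bQ$. There is a continuous family of representations $\rho_s$, for $s$ in a ball about $s_0$, such that $\rho_{s_0}=\rho$ and the following holds. If the coordinates of $s$ are algebraically independent, then $\rho_s=\sigma\circ\rho$ for a field embedding $\sigma\colon k\to\bR$ with $\sigma(s_0)=s$.
\end{lem}

\begin{proof}
Write $k=\bQ(s_0)(u)$, and let $m(s_0,\cdot)$ be the minimal polynomial of $u$. Since $u$ is a simple root, the implicit function theorem continues it to a real root $u(s)$ of $m(s,\cdot)$. The entries of the generators are polynomials in $u$ over $\bQ(s_0)$. Substitute $(s,u(s))$ for $(s_0,u)$. For algebraically independent $s$ this substitution is a field embedding, so it gives a representation. Such $s$ are dense, so it gives a representation for all $s$.
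\end{proof}

For algebraically independent $s$, we call $\rho_s$ a \emph{Galois deformation} of $\rho$. Galois deformations preserve faithfulness, the absence of parabolics, and the transcendence of each trace. If $\tr^2\rho(c)$ is transcendental, we may take it as the first coordinate of $s_0$. We therefore have:
\begin{equation}\label{eq:open}
\parbox{0.8\textwidth}{every transcendental number sufficiently close to $\tr^2\rho(c)$ is the value of $\tr^2 c$ at a Galois deformation close to $\rho$.}
\end{equation}

\begin{lem}\label{lem:flex}
A finitely generated group with a dense transcendental embedding $\rho$ is flexible. If $\rho$ is liftable, then the group is liftable-flexible.
\end{lem}

\begin{proof}
Given a countable set $W$, choose $s$ close to $s_0$ and algebraically independent over $\bQ(W)$. Then every element of $\sigma(k)$ that is transcendental over $\bQ$ is transcendental over $\bQ(W)$. So $\tr^2\rho_s(w)\notin W$ for each $w$ of infinite order. Some element of infinite order is elliptic under $\rho$, and it stays elliptic under $\rho_s$. Hence $\rho_s$ is indiscrete, and Theorem~\ref{thm:basic}(4) applies.
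\end{proof}

\subsection{Bending}

\begin{prop}\label{prop:bend}
Let $L$ be a countable group which splits as in Theorem~\ref{thm:comb}(i) or (ii). Let $\rho$ be a projective representation which restricts to a transcendental embedding of each vertex group. Then there is a path $\rho_t$ through $\rho$, constant on $A$, all but countably many points of which are transcendental embeddings.
\end{prop}

\begin{proof}
If $C\neq1$, let $\mu$ be the centralizer of $\rho(C)$. If $C=1$, let $\mu$ be a hyperbolic one-parameter group whose fixed points are fixed by no nontrivial element of $\rho(A)\cup\rho(B)$. After conjugating over $\bC$, we have $\mu=\{\nu_t=\mathrm{diag}(t,t^{-1})\}$, where $t$ runs over the positive reals or the unit circle.

\emph{Claim. If $g$ lies in a vertex group but not in $C$, then both off-diagonal entries of $\rho(g)$ are nonzero.}

For $C=1$ this is the choice of $\mu$. Suppose that $C\ne1$ and that $\rho(g)$ is triangular. Its commutator with a nontrivial element of $\rho(C)$ is unipotent. The image of a vertex group contains no nontrivial parabolic, so this commutator is trivial and $\rho(g)$ is diagonal. Then $g\in C$ by maximality, which proves the claim.

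It now suffices to define $\rho_t$ so that each element not conjugate into a vertex group has, as its trace, a nonconstant Laurent polynomial in $t$. Such a polynomial takes algebraic values at only countably many $t$.

\textbf{Case (i).} Let $\rho_t$ be $\rho$ on $A$ and $\nu_t\rho\nu_t^{-1}$ on $B$. For a cyclically reduced word $a_1b_1\cdots a_nb_n$, the coefficient of $t^{2n}$ in the trace is $\prod_i\rho(a_i)_{21}\rho(b_i)_{12}$. This is nonzero by the claim.

\textbf{Case (ii).} Let $s$ be the stable letter, with $s^{-1}cs=\phi(c)$. Put $S=\rho(s)$ and $\rho_t(s)=\nu_tS$. A cyclically reduced word $\prod_{i=1}^n s^{\epsilon_i}g_i$, with $\epsilon_i=\pm1$, maps to a conjugate of $\prod\nu_t^{\epsilon_i}h_i$, where $h_i$ is independent of $t$. The coefficient of $t^n$ in its trace is a product of one entry of each $h_i$, as follows:
\[
\begin{array}{c|cccc}
(\epsilon_i,\epsilon_{i+1}) & (+,+) & (+,-) & (-,+) & (-,-)\\ \hline
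h_i & S\rho(g_i) & S\rho(g_i)S^{-1} & \rho(g_i) & \rho(g_i)S^{-1}\\
\text{entry} & 11 & 12 & 21 & 22
\end{array}
\]
In the two middle columns we have $g_i\notin C'$ and $g_i\notin C$ respectively. These entries are nonzero by the claim, applied to $S\rho|_AS^{-1}$ with $C'$ and to $\rho|_A$ with $C$.

Since $h_{22}=(h^{-1})_{11}$, it remains to show that $h=S\rho(g)$ has $h_{11}\neq0$ for all $g\in A$. If $h_{11}=0$, then $h$ sends one fixed point of $\mu$ in $\bC P^1$ to the other. This is impossible if $\mu$ is elliptic, because $h$ preserves the upper half-plane. So $\mu$ is hyperbolic and $C$ is infinite. The group $h^{-1}\rho(C)h=\rho(g^{-1}C'g)$ fixes a fixed point of $\mu$, so it lies in $\rho(C)$ by the claim. Therefore $h$ exchanges the two fixed points and inverts $\rho(C)$. This means that $g^{-1}\phi(c)g=c^{-1}$ for all $c$, which was excluded.
\end{proof}

\begin{lem}\label{lem:match}
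Let $\langle c\rangle$ and $\langle c'\rangle$ be infinite maximal abelian subgroups of finitely generated groups $A$ and $B$. Let $U\subset\Hom(A,\PSL_2(\bR))$ be open, and let $I$ be an open interval. Suppose that the values of $\tr^2c$ on transcendental embeddings in $U$ are dense in $I$, and that so are the values of $\tr^2c'$ on transcendental embeddings of $B$. Then $A\ast_{c=c'}B$ has a transcendental embedding whose restriction to $A$ lies in $U$.
\end{lem}

\begin{proof}
By \eqref{eq:open}, the first set of values contains all transcendental numbers in a subinterval of $I$. So it meets the second set. After conjugating one of the two embeddings in $\PGL_2(\bR)$, the images of $c$ and $c'$ agree. Apply Proposition~\ref{prop:bend}.
\end{proof}

\section{Flexible Fuchsian Groups}\label{sec:fuchs}

\subsection{Free Products of Cyclic Groups}
Let $A$ be a free product of finitely many cyclic groups. Assign to the generator of each finite factor a rotation number of the same order. Let $X(A)$ be the set of projective representations with these rotation numbers. It is open in $\Hom(A,\PSL_2(\bR))$, and it is a connected analytic manifold, namely a product of copies of $\bH^2$ and $\PSL_2(\bR)$.

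\begin{lem}\label{lem:dense}
For each $w\in A$ of infinite order, $\tr^2w$ is nonconstant on $X(A)$. Transcendental embeddings are dense in $X(A)$.
\end{lem}

\begin{proof}
Repeated use of Proposition~\ref{prop:bend} with $C=1$ gives one transcendental embedding in $X(A)$. There is also a point of $X(A)$ with algebraic entries. So $\tr^2w$ is nonconstant, and its level sets are nowhere dense. Apply Baire's theorem.
\end{proof}

\subsection{Indiscrete Embeddings}

\begin{prop}\label{prop:fuchs}
Let $L$ be a finitely generated non-elementary Fuchsian group which is neither a triangle group nor sporadic. Then $L$ has a transcendental embedding in which some element of infinite order is elliptic.
\end{prop}

\begin{proof}
Unless we say otherwise, a standard generator of order $m$ is assigned rotation number $1/m$.

\textbf{Case 1. $L$ is not cocompact.} Then $L$ is a free product of cyclic groups, and is not infinite dihedral. By Lemma~\ref{lem:dense}, it suffices to find a point of $X(L)$ at which some $w$ of infinite order has $\tr^2w<4$. If there is an infinite factor, let $w$ generate it. Otherwise, give all the generators the same center. Take $w=x_1x_2$ if $x_1$ has order greater than two, and $w=x_1x_2x_3$ if all orders are two.

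\textbf{Case 2. A simple closed curve $c$ separates the orbifold into two pieces of negative Euler characteristic.} Then $L=A\ast_{\langle c\rangle}B$, where $A$ and $B$ are free products of cyclic groups. The space $X(A)$ contains a point at which $c$ is hyperbolic, given by a hyperbolic structure with geodesic boundary. It contains a point at which $c$ is elliptic, given by replacing the boundary with a cone point of large order. So $\tr^2c$ takes all values in some interval $(4-\epsilon,4)$ on $X(A)$, and likewise on $X(B)$. Apply Lemmas~\ref{lem:dense} and~\ref{lem:match} with $U=\{\rho\in X(A):\tr^2\rho(c)<4\}$.

A disk with cone points has negative Euler characteristic unless it has at most one cone point, or exactly two, both of order two. So the non-sporadic signatures left after Case 2, apart from triangle groups, are
\[(1;2,2),\qquad (0;2,2,2,m)\text{ with }m=5\text{ or }m\ge7,\qquad (1;m)\text{ with }m\ge4.\]

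In the next two cases $L=A\ast_{c=c'}B$, where $B=\langle r_1\rangle\ast\langle r_2\rangle$ is infinite dihedral and $c'=r_1r_2$. The subgroup $\langle c'\rangle$ is maximal abelian, and $\tr^2c'$ takes all values in $(4,\infty)$ on $X(B)$. By Lemmas~\ref{lem:dense} and~\ref{lem:match}, it suffices to find a point of $X(A)$ at which $c$ is hyperbolic and some element of infinite order has $\tr^2<4$.

\textbf{Case 3. $L=(1;2,2)$.} Here $A$ is free on $a,b$, and $c=[a,b]$. Take $a$ elliptic, and take $b$ not fixing its center. Then $c$ is hyperbolic.

\textbf{Case 4. $L=(0;2,2,2,m)$.} Here $A=\langle r,x\mid r^2,x^m\rangle$ and $c=rx$. Choose $k$ prime to $m$ with $1<k<m-1$, and assign to $x$ the rotation number $k/m$. Let $x'$ be the power of $x$ with rotation number $1/m$. If the centers of $r$ and $x$ are at distance $d$, then
\[|\tr rx|=2\sin(\pi k/m)\cosh d,\qquad |\tr rx'|=2\sin(\pi/m)\cosh d.\]
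For a suitable $d$, the first number exceeds $2$ and the second is less than $2$.

\textbf{Case 5. $L=(1;m)$.} This group has index two in $(0;2,2,2,2m)$. Restrict the embedding from Case 4.
\end{proof}

\subsection{Proofs of the Projective Results}

\begin{proof}[Proof of Theorem~\ref{thm:fuchs}]
A triangle group is generated by $a,b$ with $a$, $b$ and $ab$ of finite order. So all traces in its projective representations are algebraic, and it is not flexible. Sporadic groups are not flexible by Proposition~\ref{prop:spor}. The other groups are flexible by Proposition~\ref{prop:fuchs} and Lemma~\ref{lem:flex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
An elementary group without parabolics is virtually abelian. So each member of $X_{\mathrm{proj}}(L)$ is discrete or dense.

(1) and (2). For necessity, take $W$ to be the set of real algebraic numbers in Theorem~\ref{thm:basic}(4), and use Proposition~\ref{prop:spor}. Conversely, let $\rho$ be a transcendental embedding. If it is dense, Lemma~\ref{lem:flex} applies. If it is discrete, then $L$ is Fuchsian and is not a triangle group, so Theorem~\ref{thm:fuchs} applies. If $\rho$ is discrete and liftable, then $L$ is torsion-free, and it is not cocompact because the Euler number vanishes. So $L$ is free, and all its representations lift.

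(3) Suppose that $L$ is not sporadic, that $\rho\in X_{\mathrm{proj}}(L)$, and that $\rho(w)$ has transcendental trace. By Proposition~\ref{prop:fuchs} we may assume that $\rho$ is dense. There is an elliptic $u\in\SL_2(\bR)$ such that $u^2$ and $u\rho(w)$ are elliptic. For instance, if $\rho(w)$ is hyperbolic, perturb a half-turn centered on its axis. Choose lifts $u_1,\dots,u_4$ of elements of $\rho(L)$ which are close to $u$ and form a basis of the matrix algebra.

The matrices $u_i$, $u_iu_j$ and $u_i\rho(w)$ are all elliptic. Suppose that all their traces were algebraic. The trace form is nondegenerate, so $\rho(w)$ would have algebraic coordinates in this basis, and hence algebraic trace. Therefore some elliptic element has transcendental trace. By \eqref{eq:open}, its rotation number takes continuum many values on $X_{\mathrm{proj}}(L)$. This gives continuum many classes.

A non-elementary representation is determined up to conjugacy in $\PGL_2(\bR)$ by finitely many traces. So if all traces are always algebraic, the image in $M(L)$ is countable. If $L$ is sporadic, the image is finite by Proposition~\ref{prop:spor} and Lemma~\ref{lem:max}.
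\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Combine Theorem~\ref{thm:crit} with Proposition~\ref{prop:bend}. To see that the last assumption in (ii) is necessary, suppose that $g$ violates it. Then $sg$ has infinite order and inverts $C$. But an element of $\PSL_2(\bR)$ that inverts an infinite non-parabolic abelian group has order two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comb}]
Part (1) follows from Theorem~\ref{thm:crit} by restriction.

For (2), the group $A$ embeds in a group $E$ obtained from a free group $F$ by finitely many extensions of centralizers \cite{KM}. By Baumslag's lemma \cite{Ba}, we can choose a retraction at each step so that the composite $r\colon E\to F$ has $r(c)\neq1$. Apply Lemma~\ref{lem:dense} to $F$, and then Proposition~\ref{prop:bend} at each step. We find that $\rho\circ r$ is a limit of transcendental embeddings of $E$, for each $\rho\in X(F)$.

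The function $\tr^2r(c)$ equals $4$ at the trivial representation, and it is unbounded on Schottky representations. So the values of $\tr^2c$ on transcendental embeddings of $A$ are dense in $(4,\infty)$. The same holds for $B$. The amalgam is torsion-free and not virtually abelian, so Lemma~\ref{lem:match} and Theorem~\ref{thm:crit} apply.
\end{proof}

\section{Twisting Along Walls}\label{sec:twist}

In this section $L$ is a cocompact Fuchsian group, with a fixed discrete action on $\bH^2$. The letter $\rho$ denotes a circle action, which need not be related to the action on $\partial\bH^2$. The \emph{support} of a homeomorphism is the open set of points that it moves.

\subsection{Wall Systems}
A \emph{wall system} for $\rho$ is an $L$--set of \emph{walls} $\omega$, each equipped with an oriented geodesic $\ell_\omega\subset\bH^2$ and a flow $\phi^t_\omega$ on $S^1$. We require the following.
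\begin{enumerate}
\item[(W1)] $\ell_{\gamma\omega}=\gamma\ell_\omega$ and $\phi^t_{\gamma\omega}=\rho(\gamma)\phi^t_\omega\rho(\gamma)^{-1}$.
\item[(W2)] Each compact set meets $\ell_\omega$ for only finitely many $\omega$.
\item[(W3)] If $\ell_\omega$ meets $\ell_{\omega'}$, then the two flows are equal or have disjoint supports.
\end{enumerate}

Let $p$ and $q$ be points on no wall, and join them by a generic path. Let $\Phi_t(p,q)$ be the product, from left to right, of the maps $\phi_\omega^{\pm t}$ over the walls crossed by the path. The sign is the sign of the crossing. Fix a base point $o$ on no wall.

\begin{lem}\label{lem:twist}
The map $\Phi_t(p,q)$ is independent of the path. The formula
\[\rho_t(\gamma)=\Phi_t(o,\gamma o)\,\rho(\gamma)\]
defines a path of circle actions with $\rho_0=\rho$.
\end{lem}

\begin{proof}
A generic homotopy changes the product by cancelling adjacent inverse factors, or by permuting factors whose geodesics pass through one point. The latter factors commute by (W3). Hence $\Phi_t(p,q)\Phi_t(q,q')=\Phi_t(p,q')$. By (W1), we have $\Phi_t(\gamma p,\gamma q)=\rho(\gamma)\Phi_t(p,q)\rho(\gamma)^{-1}$. These two identities show that $\rho_t$ is a homomorphism.
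\end{proof}

\subsection{Faithful Dense Actions}

\begin{lem}\label{lem:direction}
Let $\bar\rho\colon L\to\PSL_2(\bR)$ have dense image. For all $g\in\PSL_2(\bR)$ and $\zeta\in\partial\bH^2$, there are $\delta_n\in L$ with $\bar\rho(\delta_n)\to g$ and $\delta_no\to\zeta$.
\end{lem}

\begin{proof}
Let $\Omega(g)$ be the set of $\zeta$ for which such a sequence exists. It is nonempty by density, and the set of pairs $(g,\zeta)$ with $\zeta\in\Omega(g)$ is closed. Since $\Omega(g\bar\rho(\gamma))=\Omega(g)$, density shows that $\Omega(g)$ is independent of $g$. Since $\Omega(\bar\rho(\gamma)g)=\gamma\Omega(g)$, it is $L$--invariant. So it is all of $\partial\bH^2$.
\end{proof}

\begin{prop}\label{prop:dense}
A faithful action $\rho\colon L\to G_N$ with dense image is deformable.
\end{prop}

\begin{proof}
Point stabilizers in $G_N$ are solvable and torsion-free. So point stabilizers in $L$ are trivial or infinite cyclic.

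Choose $g\in L$ such that $\rho(g)$ has fixed points and projects to a hyperbolic element. Let $I$ be a component of the complement of its fixed set. The stabilizer $C$ of $I$ in $L$ is infinite cyclic, and it acts freely and properly on $I$. Let $\ell\subset\bH^2$ be the axis of $C$. Choose $x\in I$ with trivial stabilizer and outside the orbit of $\partial I$. The set $Y=\rho(C)x\cup\partial I$ is compact. We have the following two facts.
\begin{enumerate}
\item[(a)] If $\gamma\ell=\ell$ as sets and $\gamma\notin C$, then $\rho(\gamma)I\cap I=\varnothing$.
\item[(b)] If $\gamma\ell\ne\ell$ as sets, then $\rho(\gamma)Y\cap Y=\varnothing$.
\end{enumerate}
In (a), the element $\gamma$ normalizes $\langle g\rangle$, so $\rho(\gamma)$ permutes the components of the complement of the fixed set. In (b), if $\rho(\gamma)\partial I$ met $\partial I$, then $g$ and $\gamma g\gamma^{-1}$ would lie in one cyclic stabilizer and would have the same axis. The rest of (b) follows from the choice of $x$.

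\textbf{Step 1. The walls.} Let $J$ be an open interval about $x$ with disjoint $\rho(C)$--translates. Take a flow on $J$ without fixed points. Extend it to a flow $\phi^t$ commuting with $\rho(C)$, with support $W=\rho(C)J$. By shrinking $J$ we can place $W$ in any neighborhood of $Y$.

Give the coset $\gamma C$ the geodesic $\gamma\ell$ and the flow $\rho(\gamma)\phi^t\rho(\gamma)^{-1}$. Conditions (W1) and (W2) hold. Only finitely many double cosets $C\gamma C$ have $\gamma\ell\cap\ell\neq\varnothing$. So (a) and (b) give (W3) when $J$ is small.

Fix $\delta_0\in L$ such that $[o,\delta_0o]$ crosses $\ell$. When $J$ is small, the other walls crossing this segment have supports disjoint from $J$, again by (a) and (b). Then $\Phi_t(o,\delta_0o)=\phi^{\pm t}$ on $J$. Hence $\rho_t\neq\rho$ for $t\neq0$.

\textbf{Step 2. Expansion that avoids the walls.} Fix $y\in S^1$. By (b), all the cosets $\gamma C$ with $y\in\rho(\gamma)Y$ have the same underlying geodesic. By Lemma~\ref{lem:direction}, there is $\delta\in L$ such that $\rho(\delta)^{-1}$ has derivative greater than $2$ at $y$, and such that $\delta o$ lies on the same side of this geodesic as $o$. If there are no such cosets, we ignore the second requirement.

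Each of the finitely many walls $\gamma C$ crossing $[o,\delta o]$ now has $y\notin\rho(\gamma)Y$. Choose an open arc $V\ni y$ whose closure misses all these sets $\rho(\gamma)Y$. Take $V$ so small that $\rho(\delta)^{-1}$ has derivative greater than $2$ on $V$, and maps $V$ to an arc shorter than half the circle.

Cover $S^1$ by finitely many such arcs $V_i$, with elements $\delta_i$. None of these choices depends on $J$. Shrink $J$ so that, for each $i$, the arc $V_i$ misses the supports of the walls crossing $[o,\delta_io]$. Then
\begin{equation}\label{eq:agree}
\rho_t(\delta_i)^{-1}=\rho(\delta_i)^{-1}\quad\text{on }V_i,\text{ for all }t.
\end{equation}

\textbf{Step 3. A maximum principle.} Suppose that $\rho_t$ is semi-conjugate to $\rho$ for arbitrarily small $t>0$. The action $\rho$ is minimal. So Lemma~\ref{lem:near} gives $t>0$ and a continuous $h$ with $h\rho_t=\rho h$, such that $D=\max_z d(z,h(z))$ is less than a Lebesgue number of the cover $\{V_i\}$.

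Let $z$ attain the maximum. The short arc from $z$ to $h(z)$ lies in some $V_i$. Put $z'=\rho(\delta_i)^{-1}z$. By \eqref{eq:agree}, we have $h(z')=\rho(\delta_i)^{-1}h(z)$. Therefore
\[D\ge d(z',h(z'))\ge 2D.\]
So $h$ is the identity and $\rho_t=\rho$. This contradicts Step 1.
\end{proof}

Theorem~\ref{thm:local} follows from Proposition~\ref{prop:dense} and Lemma~\ref{lem:path}.

\subsection{Actions With a Kernel}

\begin{prop}\label{prop:kernel}
Let $\rho\colon L\to G_N$ be a minimal action with nontrivial torsion-free kernel $K$. Suppose that the axis of each nontrivial element of $K$ crosses one of its $L$--translates. Then $\rho$ is deformable.
\end{prop}

\begin{proof}
Let $c$ be a shortest closed geodesic on the surface $\bH^2/K$. It exists because $L$ has discrete length spectrum, and it is simple. By hypothesis it crosses a translate $c'$ of itself under $L/K$. The two curves meet exactly once. Otherwise, the shorter arcs of $c$ and $c'$ between two intersection points would form an essential loop with corners and no longer than $c$, and this loop could be shortened.

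Let $\ell$ be a lift of $c$, and let $C$ be its stabilizer in $K$. Let $w\in K$ represent $c'$. Nontrivial elements of $G_N$ have finite fixed sets, so some $x\in S^1$ has stabilizer exactly $K$. Let $\phi^t$ be a flow whose support is a small open interval $J\ni x$.

Give $\gamma C\in L/C$ the geodesic $\gamma\ell$ and the flow $\rho(\gamma)\phi^t\rho(\gamma)^{-1}$. If $\gamma\in K$, this flow is $\phi^t$. For any finitely many $\gamma\notin K$, we have $\rho(\gamma)J\cap J=\varnothing$ when $J$ is small. So we obtain a wall system as before. We may also assume that each wall crossing $[o,wo]$ either has $\gamma\in K$ or has support disjoint from $J$. The walls with $\gamma\in K$ are the lifts of $c$, and their total signed crossing number is $\pm1$. Hence $\rho_t(w)=\phi^{\pm t}$ on $J$.

If $t\ne0$ and $h$ is continuous with $h\rho_t=\rho h$, then $h\phi^t=h$ on $J$. So $h$ takes the same value at the two ends of $J$, and cannot be close to the identity. Lemma~\ref{lem:near} finishes the proof.
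\end{proof}

\begin{prop}\label{prop:finite}
Let $\rho$ be an action of $L$ by a finite group of rotations, with torsion-free kernel $K$. Then $\rho$ is deformable.
\end{prop}

\begin{proof}
The surface $\Sigma=\bH^2/K$ is closed, of genus at least two. Let $n=[L:K]$, and let $f\in L/K$ act on $S^1$ as rotation by $1/n$.

Consider the graph of nonseparating simple closed geodesics on $\Sigma$, where two are adjacent if they are disjoint and their union does not separate. This graph is connected \cite[Theorem 1.1]{Ha}. Choose a path $c_0,\dots,c_m=fc_0$ in it, with $m\geq3$. Orient these curves, and extend the path to a cycle indexed by $j\in\bZ/mn\bZ$, so that $c_{j+m}=fc_j$ as oriented curves.

Let $\phi_0^t$ be a flow with support $J_0=(-\frac1{mn},\frac1{mn})$. Let $\phi_j^t$ be its conjugate under rotation by $\frac j{mn}$, with support $J_j$. The intervals $J_j$ cover $S^1$, and only consecutive ones overlap. So the lifts of the curves $c_j$, with the flows $\phi_j^t$, form a wall system.

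Suppose that $t\ne0$ and that $\rho_t$ is semi-conjugate to $\rho$. Then $\rho_t(K)$ fixes a point $y$. The function $u(p)=\Phi_t(p,o)y$ is $K$--invariant. It descends to a locally constant function on $\Sigma\setminus\bigcup c_j$, which changes by $\phi_j^{\pm t}$ across $c_j$.

Let $y'$ be a value of $u$. Choose consecutive indices $j,j'$ such that $y'\in J_j$, and such that $y'$ lies in no interval other than $J_j$ and $J_{j'}$. Crossing a curve with any other index leaves the value $y'$ unchanged. Since $\Sigma\setminus(c_j\cup c_{j'})$ is connected, $u$ is identically $y'$. Crossing $c_j$ then gives $\phi_j^t(y')=y'$, which is a contradiction.
\end{proof}

\section{Triangle Groups}\label{sec:triangle}

\subsection{Rotation Triples}
Let
\[\Delta=\Delta(m_1,m_2,m_3)=\langle a_1,a_2,a_3\mid a_i^{m_i},\ a_1a_2a_3\rangle.\]
A \emph{triple} for $\Delta$ is a point $(\alpha_1,\alpha_2,\alpha_3)\in(0,1)^3$ such that $\alpha_i$ has denominator exactly $m_i$. Write $|\alpha|=\alpha_1+\alpha_2+\alpha_3$. The \emph{standard} triple is $(1/m_1,1/m_2,1/m_3)$.

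Suppose that an action is faithful on finite subgroups. Lift each $a_i$ with translation number $\alpha_i\in(0,1)$. Then $x<\tilde a_ix<x+1$ for all $x$, so $\tilde a_1\tilde a_2\tilde a_3$ is $T$ or $T^2$. Reversing the orientation of the circle exchanges these two cases. If the product is $T$, we say that the action \emph{has triple} $\alpha$. Its Euler number is then $1-|\alpha|$.

A \emph{box} for $\alpha$ is a permutation $(P_1,P_2,P_3)$ of $(A,N-A,1)$, with $0<A<N$ coprime, such that $\alpha_i<P_i/N$ for each $i$.

\begin{thm}[Jankins--Neumann \cite{JN}, Naimi \cite{Na}]\label{thm:jnn}
If an action has triple $\alpha$ with $|\alpha|>1$, then $\alpha$ has a box.
\end{thm}

We now attach a \emph{model} action to each triple with $|\alpha|\le1$, and to each triple with $|\alpha|>1$ and a box. Suppose that $x_i>0$ and $x_1+x_2+x_3<1$. The rotations about the vertices of a hyperbolic triangle with angles $\pi x_i$, through twice these angles, have lifts with translation numbers $x_i$ and product $T$.
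\begin{itemize}
\item If $|\alpha|=1$, the model is the action by the rotations $\alpha_i$ of $S^1$.
\item If $|\alpha|<1$, the model is given by the triangle with $x_i=\alpha_i$.
\item If $|\alpha|>1$, put $x_i=P_i-N\alpha_i$. These are positive, with sum $N+1-N|\alpha|<1$. The mirror image of the triangle gives lifts with translation numbers $-x_i$ and product $T^{-1}$. Multiply them by $T^{P_i}$ and rescale $\bR$ by $1/N$. This gives a model in $G_N$ with triple $\alpha$.
\end{itemize}

\begin{lem}\label{lem:model}
If $|\alpha|\neq1$ and $x_i=1/m_i$ for all $i$, then the model is geometric. In all other cases it is deformable.
\end{lem}

\begin{proof}
The first statement is Poincar\'e's theorem. If $|\alpha|=1$, use Proposition~\ref{prop:finite}. Otherwise, let $\rho$ be the model, and let $\bar\rho$ be its projection to $\PSL_2(\bR)$. The latter is non-elementary, with $|e(\bar\rho)|=1-\sum x_i$. Each $x_i$ is a positive multiple of $1/m_i$, and some $x_i$ exceeds $1/m_i$. So $|e(\bar\rho)|<|\chi|$, and $\bar\rho$ is not both discrete and faithful.

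If $\rho$ is faithful, then so is $\bar\rho$, since $\Delta$ has no nontrivial finite normal subgroup. The image is then dense, and Proposition~\ref{prop:dense} applies.

Suppose that $\rho$ is not faithful. Its kernel is torsion-free. Every action of $\Delta$ on a tree has a fixed point \cite{Se}. So $\bar\rho(\Delta)$ is not a nontrivial free product, and it is therefore dense or cocompact. In either case $\rho$ is minimal. Also, every axis in $\bH^2$ crosses one of its translates, since otherwise $\Delta$ would act without a fixed point on the tree dual to these translates. Proposition~\ref{prop:kernel} applies.
\end{proof}

\subsection{Enumeration}

\begin{lem}\label{lem:enum}
A triangle group has a nonstandard triple with $|\alpha|\le1$, unless it is one of the $32$ groups in Theorem~\ref{thm:class} or one of $\Delta(2,4,18)$, $\Delta(3,3,8)$, $\Delta(3,3,12)$. These $35$ groups have no such triple. Their triples with $|\alpha|>1$ that have a box are exactly the following.
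\[
\begin{array}{c|c|c|c}
(m_1,m_2,m_3) & \alpha & N & (x_1,x_2,x_3)\\ \hline
(2,3,11) & (1/2,1/3,2/11) & 5 & (1/2,1/3,1/11)\\
(2,3,16) & (1/2,1/3,3/16) & 5 & (1/2,1/3,1/16)\\
(2,4,7) & (1/2,1/4,2/7) & 3 & (1/2,1/4,1/7)\\
(2,4,10) & (1/2,1/4,3/10) & 3 & (1/2,1/4,1/10)\\
(2,5,8) & (1/2,2/5,1/8) & 7 & (1/2,1/5,1/8)\\
(2,6,8) & (1/2,1/6,3/8) & 5 & (1/2,1/6,1/8)\\
(3,3,5) & (1/3,1/3,2/5) & 2 & (1/3,1/3,1/5)\\
(4,6,6) & (3/4,1/6,1/6) & 5 & (1/4,1/6,1/6)\\ \hline
(2,4,18) & (1/2,1/4,5/18) & 3 & (1/2,1/4,1/6)\\
(3,3,8) & (1/3,1/3,3/8) & 2 & (1/3,1/3,1/4)\\
(3,3,12) & (1/3,1/3,5/12) & 2 & (1/3,1/3,1/6)
\end{array}
\]
\end{lem}

\begin{proof}
Write the orders as $p\le q\le r$. For $n\ge3$, let $f(n)=n^*/n$, where $n^*$ is the least integer greater than $1$ and prime to $n$. There is no nonstandard triple with $|\alpha|\le1$ exactly when the following holds at each order $n\geq3$: the sum of $f(n)$ and the reciprocals of the other two orders exceeds $1$.

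This forces $f(n)>1/6$. The orders with this property are as follows, arranged by decreasing $f$.
\[
\begin{array}{c|ccccccccccccccc}
n&6&4&3&12&5&8&10&7&18&30&9&14&24&16&11\\ \hline
n^*&5&3&2&5&2&3&3&2&5&7&2&3&5&3&2
\end{array}
\]
For $(p,q)=(2,3),(2,4),(2,5),(2,6),(3,3),(3,4)$, the condition at $r$ says that $f(r)$ exceeds $\frac16,\frac14,\frac3{10},\frac13,\frac13,\frac5{12}$ respectively. This gives the listed groups, which also satisfy the other two conditions, together with $(2,5,12)$, which fails at $5$.

If $p=2$ and $q\ge7$, the condition fails at $q$, because $f(q)+1/q\le1/2$. For all other $(p,q)$ we need $f(r)>7/15$, so $r\in\{4,6\}$. An order $5$ then fails, and $(3,6,6)$ fails at $3$. This leaves $(4,4,4)$, $(4,4,6)$, $(4,6,6)$ and $(6,6,6)$, which satisfy all the conditions.

Now let $|\alpha|>1$, and let $u\ge v\ge w$ be the entries of $\alpha$. There is a box exactly when the interval $(u,1-v)$ contains a fraction with denominator $N<1/w$.

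Suppose that $p=2$. Then $u=1/2$ and $N\ge3$. Moreover, $N\geq5$ if $v\ge1/3$, and $N\ge7$ if $v\geq2/5$. For $q=3$, $4$ and $6$ we find that $\alpha_2=1/q$, and that $\alpha_3$ lies in $(\frac16,\frac15)$, $(\frac14,\frac13)$ and $(\frac13,\frac25)$ respectively. For $q=5$ we have $r\in\{5,6,8\}$, and only $(\frac12,\frac25,\frac18)$ qualifies.

For $(3,3,r)$ we need $\alpha_1=\alpha_2=1/3$ and $\alpha_3\in(\frac13,\frac12)$. In the six remaining groups $N\le5$ and $u\in\{\frac23,\frac34,\frac56\}$, and only $(\frac34,\frac16,\frac16)$ qualifies. Listing the fractions in these intervals gives the table.
\end{proof}

\subsection{Rigidity of the Geometric Lifts}
The first eight rows of the table give geometric actions whose Euler number is not maximal. They are determined by their triples, as the next theorem shows.

\begin{thm}\label{thm:corner}
Let $\alpha$ be a triple for a triangle group, with $|\alpha|>1$ and with a box whose model $\rho_0$ is geometric. Then every action $\rho$ with triple $\alpha$ is semi-conjugate to $\rho_0$.
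\end{thm}

The proof uses four results from contact topology. The \emph{twisting number} of a contact structure on a Seifert manifold is the supremum of the contact framing, relative to the fibration framing, over Legendrian curves isotopic to a regular fiber.
\begin{enumerate}
\item[(C1)] On a closed oriented $3$--manifold other than $S^2\times S^1$ and $T^3$, a cooriented foliation with smooth leaves and continuous tangent plane field is a $C^0$ limit of positive contact structures \cite[Theorem 1.2]{Bo1}; see also \cite{KR}.
\item[(C2)] A contact structure transverse to the fibers of a closed Seifert manifold is tight and has negative twisting number \cite[Theorem A]{Mas}.
\item[(C3)] Let $\xi$ be a positive tight contact structure with twisting number $-n<0$ on the Seifert manifold $M(-1;\alpha_1,\alpha_2,\alpha_3)$. Then there are integers $Q_i>n\alpha_i$ with $\sum Q_i=n+1$ and the following property. The singular fibers have neighborhoods with convex boundary, each with two dividing curves of slope $-Q_i/n$, where the meridian has slope $-\alpha_i$. On the complement of these neighborhoods, $\xi$ is determined up to isotopy by $n$ and the $Q_i$ \cite[Propositions 2.1 and 2.6, Corollary 3.4]{Gh}.
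\item[(C4)] Consider a solid torus with convex boundary and two dividing curves, each meeting a meridian once. It has a unique tight contact structure with given boundary foliation, up to isotopy \cite[Proposition 4.3]{Ho}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
The actions $\rho$ and $\rho_0$ lift to actions $\tilde\rho$ and $\tilde\rho_0$ on $\bR$ of the same central extension
\[\tilde\Delta=\langle \tilde a_1,\tilde a_2,\tilde a_3,T\mid T\text{ central},\ \tilde a_i^{m_i}=T^{m_i\alpha_i},\ \tilde a_1\tilde a_2\tilde a_3=T\rangle.\]
The model identifies $\tilde\Delta$ with a lattice in the universal cover of $\PSL_2(\bR)$. The quotient $M$ is an $N$--fold fiberwise cover of the unit tangent bundle of $\bH^2/\Delta$. We write $M=(\bH^2\times\bR)/\tilde\Delta$, where
\[\tilde\gamma(p,\theta)=(\gamma p,\ \theta+\kappa(\tilde\gamma,p))\]
for a smooth cocycle $\kappa$ with $\kappa(T,\cdot)=1$.

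Let $\xi_0$ be the lift to $M$ of the canonical contact structure, which is tangent to the fibers. It is positive for the orientation with positive Euler number \cite[Section 1.3]{Mas}. With this orientation, $M=M(-1;\alpha_1,\alpha_2,\alpha_3)$.

\textbf{Step 1. Every positive transverse contact structure on $M$ is isotopic to $\xi_0$.} Apply (C2) and (C3) to such a structure. The number $Q_i-n\alpha_i$ is a positive multiple of $1/m_i$, while $P_i-N\alpha_i=1/m_i$. Summing over $i$ gives
\[n+1-n|\alpha|\ge N+1-N|\alpha|.\]
So $n\le N$, and if $n=N$ then $Q_i=P_i$.

Suppose that $n<N$. The fractions $\alpha_i$ and $P_i/N$ are Farey neighbors, so no fraction with denominator $n$ lies in $(\alpha_i,P_i/N]$. Hence $Q_i/n>P_i/N$ for each $i$. Two of the $P_i$ sum to $N$, so the corresponding two $Q_i$ sum to at least $n+1$. The third is at least $1$, which contradicts $\sum Q_i=n+1$.

Thus $n=N$ and $Q_i=P_i$. The Farey relation says that each dividing curve meets the meridian once. By (C3) and (C4), all positive transverse contact structures on $M$ are isotopic as plane fields. Adding a small multiple of a connection form to a contact form for $\xi_0$ makes it transverse. So $\xi_0$ is in this isotopy class, by Gray's theorem.

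\textbf{Step 2. A foliation.} Every countable group of circle homeomorphisms is conjugate to a bi-Lipschitz one \cite[Th\'eor\`eme D]{DKN}. So we assume that $\rho$ is bi-Lipschitz. Choose a smooth compactly supported $f\ge0$ on $\bH^2$ with $\sum_{\gamma\in\Delta}f(\gamma^{-1}p)=1$. Define
\[\Psi(p,x)=\sum_{\gamma\in\Delta}f(\gamma^{-1}p)\Big(\tilde\rho(\tilde\gamma)^{-1}x+\kappa(\tilde\gamma,\gamma^{-1}p)\Big).\]
Each term is independent of the lift $\tilde\gamma$, and
\[\Psi(\delta p,\tilde\rho(\tilde\delta)x)=\Psi(p,x)+\kappa(\tilde\delta,p).\]
The function $\Psi$ is smooth in $p$, and is increasing and bi-Lipschitz in $x$. So the graphs of the functions $\Psi(\cdot,x)$ descend to a foliation $\mathcal F$ of $M$, transverse to the fibers, with holonomy conjugate to $\rho$. Its leaves are smooth, and its tangent plane field is continuous and is Lipschitz in $\theta$.

\textbf{Step 3. Translation numbers.} By Theorem~\ref{thm:basic}(1), it suffices to show that $\tilde\rho$ and $\tilde\rho_0$ have the same translation numbers. This is clear for lifts of torsion elements. Any other element has translation number in $\frac1N\bZ$ under $\tilde\rho_0$. After taking a power and multiplying by a power of $T$, we are reduced to an element $h$ which has hyperbolic image $\bar h\in\Delta$ and satisfies $\rot^\sim\tilde\rho_0(h)=0$. Assume for contradiction that $\rot^\sim\tilde\rho(h)\neq0$.

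In the cover $M_h=(\bH^2\times\bR)/\langle h,T\rangle$, let $\mathcal T$ be the vertical torus over the axis of $\bar h$. The return map of $\mathcal F$ on $\mathcal T$ has nonzero translation number. By (C1), choose a positive contact structure $\xi$ close to $\mathcal F$. It is transverse to the fibers. Because the plane field of $\mathcal F$ is Lipschitz in $\theta$, Gronwall's inequality shows that the return map of the characteristic foliation of $\xi$ on $\mathcal T$ is close to that of $\mathcal F$. So it also has nonzero translation number.

After a $C^\infty$--small perturbation of $\mathcal T$, the characteristic foliation is Morse--Smale \cite{Gi} and is still nonsingular. It then has a closed leaf $\Lambda$, whose class is $h^jT^k$ with $k\ne0$. The curve $\Lambda$ is Legendrian, and its contact framing agrees with the framing given by $\mathcal T$. By Step 1, an isotopy carries $\mathcal T$ and $\Lambda$ to a torus and a curve with the same properties in $(M_h,\xi_0)$.

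The manifold $M_h$ is an $N$--fold fiberwise cover of the space of cooriented contact elements of an annulus. So it has coordinates $(x,y,\theta)\in S^1\times\bR\times S^1$ in which $\xi_0$ is the kernel of
\[\lambda=\cos(2\pi N\theta)\,dx+\sin(2\pi N\theta)\,dy.\]
Here $T$ is the class of the $\theta$--circle. Since $\rot^\sim\tilde\rho_0(h)=0$, the class $h$ is that of the $x$--circle. Our torus is isotopic to $\{y=0\}$ within a compact set. We may therefore reduce $y$ modulo a large number and work in $T^3$.

The forms $\lambda+K\,d\theta$ are contact for all $K$, so they define isotopic contact structures. For large $K$ they are transverse to the linear fibration of $T^3$ with direction $(j,0,k)$, because $k\ne0$. But $\Lambda$ is a Legendrian curve isotopic to a fiber of this fibration, and its contact framing is the fibration framing. This contradicts (C2).
\end{proof}

\subsection{Proof of the Classification Theorem}

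\begin{proof}[Proof of Theorem~\ref{thm:class}]
If $L$ is neither sporadic nor a triangle group, then Proposition~\ref{prop:fuchs} and Theorem~\ref{thm:crit}(3) give continuum many inequivalent faithful actions. The five sporadic groups other than $(1;3)$ have exactly two semi-conjugacy classes of faithful actions, by Proposition~\ref{prop:spor} and Lemma~\ref{lem:max}.

Let $L=(1;3)=\langle a,b\mid[a,b]^3\rangle$. Write the Fuchsian group $(0;2,2,2,3)$ as $\langle r_1,r_2,r_3\mid r_i^2,\ (r_1r_2r_3)^3\rangle$, and put $\rho(a)=r_1r_2$ and $\rho(b)=r_3r_2$. Then $\rho([a,b])=(r_1r_2r_3)^2$ has order three, and $\rho$ is onto. So $\rho$ is minimal. Its kernel $K$ is torsion-free, and it is nontrivial because $L$ has no involution.

Suppose that the axis of a nontrivial element of $K$ crosses none of its translates. It then covers a simple closed geodesic on the torus. This geodesic is represented by an element $a'$ such that $[a',b']$ is conjugate to $[a,b]^{\pm1}$ for some $b'$. Now $\rho(a')$ has finite order, so its commutator with $\rho(b')$ is trivial or hyperbolic. This is a contradiction. Proposition~\ref{prop:kernel} and Lemma~\ref{lem:path} therefore give continuum many classes.

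Finally, let $L$ be a triangle group. If it is not one of the $32$ listed groups, then Lemmas~\ref{lem:enum} and~\ref{lem:model} provide a deformable model, and Lemma~\ref{lem:path} applies.

If it is one of the $32$, consider a faithful action, and reverse the orientation if necessary so that it has a triple. By Theorem~\ref{thm:jnn} and Lemma~\ref{lem:enum}, this triple is either standard or is in one of the first eight rows of the table. In the first case Lemma~\ref{lem:max} applies, and in the second Theorem~\ref{thm:corner} applies. So the action is semi-conjugate to a geometric model. The resulting classes have Euler numbers $\pm\chi$, together with $\pm\chi/N$ for the starred groups. They are therefore distinct, and the count follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} G. Baumslag, \emph{On generalised free products}, Math. Z. 78 (1962).
\bibitem{Bo1} J. Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. 26 (2016); arXiv:1509.07709.
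\bibitem{Bo2} J. Bowden, \emph{Contact structures, deformations and taut foliations}, Geom. Topol. 20 (2016).
\bibitem{Bu} J. O. Button, \emph{Groups possessing only indiscrete embeddings in $\SL(2,\bC)$}, arXiv:1210.2691.
\bibitem{Ca} D. Calegari, \emph{Dynamical forcing of circular groups}, Trans. Amer. Math. Soc. 358 (2006).
\bibitem{DK} J. DeBlois and R. P. Kent IV, \emph{Surface groups are frequently faithful}, Duke Math. J. 131 (2006).
\bibitem{DKN} B. Deroin, V. Kleptsyn and A. Navas, \emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. 199 (2007).
\bibitem{FKR} B. Fine, M. Kreuzer and G. Rosenberger, \emph{Faithful real representations of cyclically pinched one-relator groups}, Int. J. Group Theory 3 (2014).
\bibitem{Gh} P. Ghiggini, \emph{On tight contact structures with negative maximal twisting number on small Seifert manifolds}, Algebr. Geom. Topol. 8 (2008); arXiv:0707.4494.
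\bibitem{Gi} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991).
\bibitem{Ha} J. Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. 121 (1985).
\bibitem{Ho} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).
\bibitem{JN} M. Jankins and W. Neumann, \emph{Rotation numbers of products of circle homeomorphisms}, Math. Ann. 271 (1985).
\bibitem{KR} W. Kazez and R. Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. 21 (2017).
\bibitem{KM} O. Kharlampovich and A. Myasnikov, \emph{Irreducible affine varieties over a free group II}, J. Algebra 200 (1998).
\bibitem{KKM} S. Kim, T. Koberda and M. Mj, \emph{Flexibility of group actions on the circle}, Lecture Notes in Math. 2231, Springer; arXiv:1610.04098.
\bibitem{Ma} K. Mann, \emph{Spaces of surface group representations}, Invent. Math. 201 (2015).
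\bibitem{MW} K. Mann and M. Wolff, \emph{Rigidity and geometricity for surface group actions on the circle}, Geom. Topol. 28 (2024), 2345--2398.
\bibitem{Mas} P. Massot, \emph{Geodesible contact structures on $3$--manifolds}, Geom. Topol. 12 (2008); arXiv:0711.0377.
\bibitem{Mat} Y. Matsuda, \emph{Rotation number and lifts of a Fuchsian action of the modular group on the circle}, Adv. Stud. Pure Math. 72 (2017), 429--440.
\bibitem{Mo} S. Matsumoto, \emph{Some remarks on foliated $S^1$ bundles}, Invent. Math. 90 (1987).
\bibitem{Na} R. Naimi, \emph{Foliations transverse to fibers of Seifert manifolds}, Comment. Math. Helv. 69 (1994).
\bibitem{PR} N. Purzitsky and G. Rosenberger, \emph{Two generator Fuchsian groups of genus one}, Math. Z. 128 (1972).
\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.
\bibitem{Sh} P. Shalen, \emph{Linear representations of certain amalgamated products}, J. Pure Appl. Algebra 15 (1979).
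\end{thebibliography}

\end{document}
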